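# Price pinning and resonant tick sizes in a random order flow model of trading

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Poisson order book of Daniels, Farmer, Gillemot, Iori and Smith at positive tick size, without mean field approximations. Their simulations at zero tick size give a long-term price diffusion rate proportional to $\epsilon^{1/2}$, where $\epsilon$ is the order granularity. We prove that as $\epsilon\to0$ this exponent holds at a positive tick size exactly when the nondimensional tick belongs to the sequence $2\sin\frac{\pi}{4K-2}=1,\ 0.618,\ 0.445,\dots$ At every other tick size the price is pinned, and the diffusion rate is exponentially small in $1/\epsilon$. We bound the exponent on both sides, find it exactly for large ticks, and obtain the limiting mean spread in closed form.

---

The diffusion rate of prices and the bid-ask spread are among the first quantities that a mechanical theory of markets should predict. Daniels et al. [1] proposed such a theory, now called the Santa Fe model, and reduced it to two parameters, a granularity $\epsilon$ and a tick size. From simulations at zero tick size they found a long-term diffusion rate proportional to $\epsilon^{1/2}$, and they reported that the tick size usually matters little. In this paper we analyze both quantities for small $\epsilon$ at every positive tick size. The spread varies continuously with the tick size, but the diffusion rate is extremely sensitive to it.

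Earlier theory for this model is of mean field type [2]. A recent version [3] works in the small tick limit, and its authors note that it fails for the diffusion rate when $\epsilon$ is small. Diffusive behavior has been proved for books truncated to finitely many price levels [4,5], but as far as we know without estimates of the rate in this regime.

Our methods owe most to work on the Stigler–Luckock model, which has no cancellations. Luckock [6] found that its quotes settle in a window and derived balance equations for them. Kelly and Yudovina [7] used monotone couplings, and Swart [8] used weighted linear functionals and books restricted to a window. We adapt all of these ideas. The exponentially long lifetime of a single large queue is well known [9], and it accounts for our largest ticks.

In the model all orders have $\sigma$ shares and arrive as Poisson processes. Market orders arrive at $\mu$ shares per unit time, half of each sign, and each removes one order at the opposite best price. Limit orders of each sign arrive at $\alpha$ shares per unit price and time, on an infinite lattice of spacing $dp$. A sell limit order is accepted as an *ask* if it lies above the best bid $b$. A buy limit order is accepted as a *bid* if it lies below the best ask $a$. Stored orders are canceled at rate $\delta$. With $p_c=\mu/2\alpha$, the nondimensional parameters are
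$$\epsilon=2\delta\sigma/\mu,\qquad \theta=dp/p_c .$$

We measure price in ticks and time in units of $2\sigma/\mu$. On each side, market orders then arrive at rate 1 and limit orders at rate $\theta$ per site, and the cancellation rate is $\epsilon$. Let $A_j$ and $B_j$ count the asks and bids at site $j$, and let $m=(a+b)/2$. We start from the *step book*, which has independent Poisson$(\theta/\epsilon)$ numbers of asks at sites $j\ge1$ and of bids at sites $j\le0$. The diffusion rate is $D=\lim_{t\to\infty}\operatorname{Var}m(t)/t$. In the original units it is $D_\infty=\delta p_c^2\,\theta^2D/\epsilon$.

For $\theta\le1$ define $\phi\in(0,\pi/6]$, an integer $K\ge2$, a detuning $\kappa\in[0,1)$ and a number $\gamma$ by
$$\theta=2\sin\phi,\qquad K+\kappa=\frac{\pi}{4\phi}+\frac12,\qquad \gamma=2\sin(\kappa\phi)\sin((1-\kappa)\phi).$$
We call $\theta$ *resonant* if $\kappa=0$, that is, if $\theta=2\sin\frac{\pi}{4K-2}$. For $\theta>1$ we put $K=1$.

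**Theorem.** *The limit $D$ exists for all $\theta>0$ and $0<\epsilon\le1$. As $\epsilon\to0$ with $\theta$ fixed, the diffusion rate obeys Table I, where $c_0>0$ is an absolute constant. The mean spread at time $t$ converges to the value in Table I, uniformly in $t\ge\epsilon^{-6}$.*

| Tick size | Mean spread$/p_c$ | $D_\infty/\delta p_c^2$ |
|---|---|---|
| resonant | $2-(K-1)\theta$ | $\epsilon^{1/2+o(1)}$ |
| other $\theta<1$ | $2-(K-1)\theta-2\cos\phi\,\tan\kappa\phi$ | between $e^{-[17\gamma^2\log(15/\kappa)+o(1)]/\epsilon}$ and $e^{-c_0\gamma^2/\epsilon}$ |
| $\theta>1$ | $\theta$ | $e^{-[\theta-1-\log\theta+o(1)]/\epsilon}$ |

*Table I. Spread and long-term diffusion rate for small order size.*

The picture behind the theorem is as follows. The quotes fluctuate in a window $K$ ticks wide, bounded by walls of order $1/\epsilon$ orders. A suitably weighted count of orders feels a constant force $\gamma$ that repairs a damaged wall, so the window moves only through a large deviation. At resonance this force vanishes. A wall then wears away if the count keeps one sign for $\frac12\log(1/\epsilon)$ cancellation times, which has probability about $\epsilon^{1/2}$.

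The proof first reduces $D$ to local estimates (Lemmas 1–4). We then verify these for each row of the table, and finally compute the spread.

Constants $c,C$ may depend on $\theta$ but not on $\epsilon$. For a large time horizon $N\ge\epsilon^{-2}$ put
$$L=\log N,\qquad H=L^4/\epsilon,\qquad R=L^7 .$$
An event is *negligible* if its probability is $O(N^{-40})$. A random variable is *small* if its root mean square is $O(N^{-9})$. Let $\mathcal F_s$ be the history up to time $s$, and put $M_s=E[m(N)|\mathcal F_s]$.

We couple books by giving them the same incoming orders, lifetimes and priorities. Call one book *lower* than another if it contains all the other's asks and its bids are among the other's. It then accepts every sell order that the other accepts, and its first ask is either first in the other book or absent from it. The same holds for bids with the roles exchanged, so the relation is preserved in time. This remains true on an interval of sites, as long as all the quotes stay in that interval.

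Call a book *standard* if it starts with independent Poisson$(\theta/\epsilon)$ asks above some window $[k,k+K]$, such bids below it, and counts inside it dominated by Poisson$(2\theta/\epsilon)$. Divide time into blocks of length $1/\epsilon$, and let $\rho_n=\max a-\min b$ be the range in block $n$.

**Lemma 1.** *For a standard book, $\Pr(\rho_n>\ell)\le Ce^{-c\ell}$ for all $n$.*

*Proof.* Choose an interval $J$ of $\ell$ sites at the start of block $n-1$. Every site always accepts at least one kind of limit order. Hence the number of orders accepted in $J$ during that block, with lifetime above $2/\epsilon$, dominates a Poisson$(\theta\ell e^{-2}/\epsilon)$ variable. If $J$ lies strictly inside the range of block $n$, all of them must be executed. The two blocks contain only Poisson$(4/\epsilon)$ market orders, so this has probability at most $Ce^{-c\ell}$.

Consecutive ranges overlap, so a union bound over $O(\ell)$ intervals gives
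$$\Pr(\rho_n>\ell)\le\Pr(\rho_{n-1}>2\ell)+C\ell e^{-c\ell}.$$
The first range meets the initial window, and is bounded in the same way using the initial orders. Iterating proves the lemma. ∎

For any fixed $s$, two facts follow outside a negligible event.

(a) No block meeting $[s,s+2N]$ has range above $L^2$. During this time the quotes stay within $N^2$ of $m(s)$, and they move by $o(R)$ in any time $10H$.

(b) If $s\ge H$, every order within $2N^2$ of $m(s)$ arrived after time $s-H$.

For (b), such an order placed $i$ blocks ago was within $2N^2+(i+1)^2$ of the price at the start of its block, unless an intervening range exceeded $i+1$. The probability is therefore at most $C\sum_{i\ge L^4-1}[(N^2+i^2)\epsilon^{-1}e^{-i}+ie^{-ci}]$. Lemma 1 also shows that displacements over time $2N$ have fourth moment $O(N^4)$, so negligible events cause only small errors.

**Lemma 2.** *For a standard book and $s\le N$, $|M_s-m(s)|\le R+\text{small}$. For the step book $D$ exists, and $w(t)=\sqrt{\operatorname{Var}m(t)}$ satisfies*
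$$|w(N)-\sqrt{DN}|\le CR.\tag{1}$$

*Proof.* At time $s$ place a fresh step book with its step just above $j=\lfloor m(s)+R/2\rfloor$. Until time $s+H$, let it ignore market orders and accept exactly the sells above $j$ and the buys at or below $j$. It is then again a step book, independent of $\mathcal F_s$ apart from its position. By (a) and (b), the true book is now lower than it within $N^2$ of $m(s)$.

Run both books normally for a further time $t\le N$, and use (a) to remove the delay $H$. Together with the mirror construction this gives, outside a negligible event,
$$m(s)+Y^--R\le m(s+t)\le m(s)+Y^++R .$$
Each $Y^\pm$ is independent of $\mathcal F_s$ and has the symmetric law of $m(t)-\frac12$ for the step book. Conditional expectation gives the first claim.

For the step book, subtract $\frac12$ and take positive parts. The mean square of a symmetric variable is twice that of its positive part, so
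$$\big|w(s+t)-\sqrt{w(s)^2+w(t)^2}\big|\le C\log^7N\qquad(s,t\le N).$$
Taking $s=t$ and doubling repeatedly shows that $g(t)=\lim_i2^{-i}w(2^it)^2$ exists, with $|w(N)-\sqrt{g(N)}|\le CR$. The same inequality shows that $g$ is additive. Being nonnegative, it has the form $g(t)=Dt$. ∎

From now on $\epsilon$ is small. We take $N=\epsilon^{-4}$ at resonance, and $N=e^{\Gamma/\epsilon}$ with a large constant $\Gamma$ otherwise. Call the book *regular at $k$* if $[k,k+K]$ holds at most $\Lambda/\epsilon$ orders. The unexpired arrivals there form an $M/M/\infty$ queue of mean at most $2\theta(K+1)/\epsilon$. By (b) and the Poisson tail bound, for large $\Lambda$ the following hold outside a negligible event:

- The book is regular at all $k$ within $3R$ of $m(s)$ throughout $[s,s+10H]$.
- From a regular state, the count stays below $2\Lambda/\epsilon$ for a time $10H$.

For $\theta\le1$ we have $\theta K\le2\pi/3$, and $\Gamma$ and $\Lambda$ can be absolute constants.

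We now introduce the weighted counts, for $\theta\le1$. The sequences $v_j=\sin2j\phi$ and $u_j=\cos(2j-1)\phi$ satisfy
$$v_j-v_{j-1}=\theta u_j,\qquad u_j-u_{j+1}=\theta v_j .\tag{2}$$
Both are positive for $1\le j<K$, with $v_j$ increasing and $u_j$ decreasing. At the end of the window,
$$v_{K-1}=\cos(1+2\kappa)\phi,\quad v_K=\cos\phi+\gamma,\quad u_K=\sin2\kappa\phi,\quad u_{K+1}=-\sin2(1-\kappa)\phi .$$
Define a functional and its mirror image by
$$T_n^k=\sum_{j=1}^n(v_jB_{k+j}-u_jA_{k+j}),\qquad U_n^k=\sum_{j=1}^n(u_jB_{k+n-j}-v_jA_{k+n-j}).$$

Let $\mathcal G$ be the generator. Cancellations contribute $-\epsilon Y$ to $\mathcal GY$ for any linear functional $Y$, and we call the remainder the *force* $f[Y]$. If $a=k+i$ with $1\le i\le n$, buy orders contribute $\theta\sum_{j<i}v_j+u_i$ to $f[T_n^k]$. By (2) this equals $\cos\phi$, whatever $i$ is. The other cases telescope in the same way, giving the exact identities
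$$\begin{aligned}
f[T_n^k]&=\cos\phi\,1_{a>k}-u_{n+1}1_{a>k+n}-v_n1_{b\le k+n},\\
f[U_n^k]&=-\cos\phi\,1_{b<k+n}+u_{n+1}1_{b<k}+v_n1_{a\ge k}.
\end{aligned}\tag{3}$$

Any linear $Y$ on a window, with weights bounded by 1, satisfies
$$Y(t)=e^{-\epsilon(t-s)}Y(s)+\int_s^te^{-\epsilon(t-t')}f[Y]\,dt'+Z(s,t).\tag{4}$$
The *noise* $Z$ is the integral of the same kernel against a martingale. This martingale has jumps of at most 1, at a rate below an absolute constant $C_1$ while the count is below $2\Lambda/\epsilon$. By the Bernstein–Freedman inequality [10], it moves by more than $z$ within time $t$ with probability at most $2e^{-z^2/(2C_1t+2z)}$. Applying this in each block and integrating by parts gives, from a regular state,
$$\Pr\Big(\max_{s\le t\le10H}|Z(s,t)|>z\Big)\le CL^4e^{-c_1\epsilon z^2}+O(N^{-40})\tag{5}$$
for $z\le1/\epsilon$, with $c_1$ absolute.

For lower bounds we *tilt* the flow. For a time $t$, we multiply by $1+\beta\le2$ the rates of buy market orders and of buy limit orders on $[k+1,k+K]$. For a $T$ supported on these sites, this multiplies the first two terms of its force by $1+\beta$. It can only increase the force on $U_K^k$ and $U_K^{k+1}$, and (5) still holds. The likelihood ratio has second moment $e^{\beta^2(1+\theta K)t}$. By the Cauchy–Schwarz inequality, an event of tilted probability $p$ has true probability at least
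$$p^2e^{-\beta^2(1+\theta K)t}.\tag{6}$$

Next we show that a book confined to a window forgets its past. The *walled book* on $[k,k+K]$ uses $\min(a,k+K)$ and $\max(b,k)$ as its quotes, and discards a market order when nothing is stored at the quote. In its stationary state it is standard, and symmetric about $k+K/2$.

**Lemma 3.** *Let $k$ be $\mathcal F_s$-measurable and within $2R$ of $m(s)$. Start a fresh stationary walled book on $[k,k+K]$ at time $s$. Outside a negligible event, if the true quotes stay in the window during $[s,s+H]$, the two books agree at time $s+H$ within $N^2$ of $m(s)$. If $s+H\le N$, and $p$ is the probability given $\mathcal F_s$ that the quotes leave during $[s,s+H]$, then*
$$|M_s-k-K/2|\le CRp+\text{small}.\tag{7}$$

*Proof.* While confined, the true book follows the walled dynamics, which is also monotone. In the window both books lie between two walled books, one started with all their bids and no asks, the other with all their asks and no bids.

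Suppose $K\ge2$. By (3), the walled force on $T^k_{K-1}$ is $\cos\phi-v_{K-1}-u_K1_{a=k+K}$, which is no larger for the upper book. The mean difference of $T^k_{K-1}$ between the extreme books therefore decays at least at rate $\epsilon$. Since the weights are positive, the interior sites agree after time $H/2$, outside a negligible event. For $K=1$ there are no interior sites.

From then on the quotes agree. The number of differing orders at the two end sites cannot grow, and each expires at rate $\epsilon$. Outside the window we use (b). This proves the first claim.

Now remove the walls at time $s+H$, and let $m'$ and $M'$ refer to the released book. By symmetry $E[m'(N)|\mathcal F_s]=k+K/2$. If the books agree at time $s+H$, then $m(N)=m'(N)$ by (a). Whether they agree is known at time $s+H$, and Lemma 2 gives $|M_{s+H}-M'_{s+H}|\le CR+\text{small}$ in any case. This yields (7). ∎

For each row of Table I we will define an *ask signal for $k$*, a condition on the sites $[k,k+K]$ that implies $a\le k+K$. Its mirror image is a *bid signal for $k$*, and implies $b\ge k$. We will verify three properties, starting from any state regular at $k$.

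(I) After an ask signal for $k$, $a$ exceeds $k+K$ within time $10H$ with probability at most $\eta$. The mirror statement holds for bids.

(II) With probability at least $c$, an ask signal for $k$ or a bid signal for $k+1$ occurs within time $CL/\epsilon$.

(III) After a bid signal for $k$, a bid signal for $k+1$ occurs within time $H$ with probability at least $r$.

**Lemma 4.** *If these hold with $r,\eta\ge N^{-1/2}$ and $R^2\eta\to0$, then $cr/H\le D\le CR^3\eta/H$.*

*Proof.* We ignore negligible events, which are far less likely than $r$ and $\eta$. Fix $s\ge H$. Repeating (II) $L^2$ times shows that one of its two signals occurs in $[s-H,s]$, for every $k$ within $2R$ of $m(s-H)$. Indices far below the quotes have no ask signal, and indices far above have no bid signal. So there is a greatest index $k_s$ with a bid signal in this period, within $R$ of the price. Since $k_s+1$ has none, $k_s$ also has an ask signal. Applying (I) to the first signal of each kind, for each of the $O(R)$ indices, gives
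$$\Pr\big(\text{the quotes leave }[k_s,k_s+K]\text{ during }[s,s+2H]\big)\le CR\eta.\tag{8}$$

For the upper bound, use (7) with $k=k_s$ at times $s$ and $s+H$. This gives $E(M_{s+H}-M_s)^2\le CR^3\eta$. The first and last few increments have mean square $O(R^2)$ by Lemma 2. Martingale increments are orthogonal, so $w(N)^2\le CR^2+CR^3\eta N/H$. Now apply (1).

For the lower bound, (7), (8) and Markov's inequality show that with probability $1-o(1)$ both of the following hold:

- $M_s$ is within $\frac14$ of $k_s+K/2$.
- $M_{s+H}$ is within $\frac14$ of both $k_s+K/2$ and $k_{s+H}+K/2$.

The second forces $k_{s+H}=k_s$, so $k_s$ has a bid signal in $[s,s+H]$. By (III), with probability at least $r/2$ the first condition holds and $k_s+1$ has a bid signal in $[s,s+2H]$. Let $\tau$ be the first such time.

Let $k'\ge k_s+1$ be the greatest index with a bid signal in $[\tau,s+3H]$. As before, $k'$ also has an ask signal there. By (I), given $\mathcal F_\tau$, the quotes leave $[k',k'+K]$ during $[s+3H,s+4H]$ with probability $O(R\eta)$. Using (7) at time $s+3H$, we get
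$$\Pr\big(M_{s+3H}-M_s\ge\tfrac12\big)\ge r/4 .$$
Summing over disjoint periods gives $w(N)^2\ge crN/H$. This is much larger than $R^2$, so (1) completes the proof. ∎

Consider first a **nonresonant $\theta<1$**. The ask signal for $k$ is $T_K^k\le-\gamma/2\epsilon$, and the bid signal is $U_K^k\ge\gamma/2\epsilon$. Write $T=T_K^k$ and $U=U_K^{k+1}$. Both are supported on $[k+1,k+K]$.

For (I), note that $T<0$ implies $a\le k+K$, and then $f[T]\le\cos\phi-v_K=-\gamma$. By (4), $T\le-\gamma/2\epsilon+Z$ until $T$ first reaches zero. By (5) we can take $\eta=e^{-2c_0\gamma^2/\epsilon}$ with $c_0$ absolute.

For (II), we have $f[U]\ge\gamma$ while the support contains a bid. So in mean time $O(1/\epsilon)$ either $U\ge u_K$ or no bid remains there. In the latter case any ask there makes $T\le-u_K$. If the support is empty, the next order accepted there produces one of these two inequalities. By symmetry assume $T\le-u_K$.

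While $-\gamma/2\epsilon<T<0$ we have $\mathcal GT\le-\gamma/2$. Hence $T$ leaves this range in mean time $O(1/\epsilon)$, and $e^{\lambda T}$ is a supermartingale there for a small constant $\lambda>0$. It leaves upward with probability at most $e^{-\lambda u_K}+o(1)$, which proves (II).

For (III), wait a time $H/2$, and then tilt with $\beta=2\gamma/\cos\phi$ for a time $\epsilon^{-1}\log(15/\kappa)$. With tilted probability $1-o(1)$, the noise in $T$, $U$, $U_K^k$ and $B_k$ is $o(1/\epsilon)$. On this event $b\ge k$ throughout, by the proof of (I).

The force on $T$ is at least $-\gamma$ before the tilt and at least $\gamma$ during it. At time $t$ into the tilt, therefore,
$$\epsilon T\ge\gamma(1-2e^{-\epsilon t})-o(1).$$
For $\epsilon t\ge\log3$ this is positive, so $b\ge k+1$.

Meanwhile $f[U]\ge\gamma-|u_{K+1}|1_{b=k}$ and $f[B_k]=\theta-1_{b=k}$. Applying (4) to $U-|u_{K+1}|B_k$ shows that $\epsilon U\ge\gamma-\theta|u_{K+1}|-o(1)$ at all times after the wait. Also
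$$\theta|u_{K+1}|\le2\gamma\,\frac{\sin\phi}{\sin\kappa\phi}\le\frac{2\gamma}{\kappa}.$$
Once $b\ge k+1$ we have $f[U]\ge\gamma$. After the remaining time $\epsilon^{-1}\log(5/\kappa)$ we get $\epsilon U\ge3\gamma/5-o(1)$, which is a bid signal for $k+1$.

Since $\beta^2(1+\theta K)\le17\gamma^2$, (6) gives $r=\frac12e^{-17\gamma^2\log(15/\kappa)/\epsilon}$. Here $H$ and $R$ are polynomial in $1/\epsilon$, so Lemma 4 gives the diffusion rate in the second row of Table I.

Now let **$\theta$ be resonant**. Then $u_K=0$, $v_{K-1}=\cos\phi$, and $T^k_{K-1}=U^{k+1}_{K-1}$. Put $P=T^k_{K-1}$ and $Q=-T^{k+1}_{K-1}$, which are exchanged by a reflection. By (3),
$$f[P]=\cos\phi\,(1_{b\ge k+K}-1_{a\le k}),\qquad f[Q]=\cos\phi\,(1_{a\le k+1}-1_{b>k+K}).$$
It follows that $Pf[P]\ge0$ and $Qf[Q]\ge0$. Moreover $P>0$ implies $b\ge k+1$, and $Q>0$ implies $a\le k+K$. Both forces therefore vanish when $P,Q>0$.

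Fix a small $\nu>0$, on which constants may depend, and put $x=\epsilon^{\nu-1/2}$ and $X=L\epsilon^{-1/2}$. By (5), noise above $X$ is negligible. The ask and bid signals for $k$ are $P\le-x$ and $P\ge x$, so the bid signal for $k+1$ is $Q\le-x$. We need two inequalities:
$$\mathcal G(P+2x)^{1-\nu}\le-(1-2\nu)\epsilon(P+2x)^{1-\nu}\quad\text{if }P>-x,\ f[P]\le0,\tag{9}$$
$$\mathcal G(P-x/3)_+^{1+\nu}\ge-(1+2\nu)\epsilon(P-x/3)^{1+\nu}\quad\text{if }P>x/3,\ f[P]=0.\tag{10}$$

To prove them, write either function as $y^p$. Site $k+1$ always accepts some kind of order, so $P$ makes jumps of size at least $c$ at rate at least $\theta$. Concavity or convexity then contributes at least $cy^{p-1}/(1+y)$, with the favorable sign. After dividing by $y^{p-1}$, both inequalities reduce to $\nu\epsilon y+c/(1+y)\ge C\epsilon x$. The left side is at least $c\sqrt\epsilon$, while $\epsilon x=\epsilon^{1/2+\nu}$.

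For (I), let $h=\epsilon^{3\nu-1}$, so that $x^2/h=\epsilon^{-\nu}$. Outside a negligible event, every interval of length $h$ in $[0,10H]$ has two properties. The noise in $P$ stays below $x/2$, and at least $\theta h/2$ sell orders arrive at site $k+K$ and outlive the interval.

After any ask signal, $P$ therefore stays negative for a time $h$. During that time $a<k+K$, so $A_{k+K}$ reaches $\theta h/2$. When $P<0$ we also have
$$Q\ge u_{K-1}A_{k+K}.$$
Indeed, if $A_{k+1}>0$ then $Q$ contains no bids. Otherwise $v_{j-1}\le v_j$ and $u_{j-1}\ge u_j$ give $u_{K-1}A_{k+K}-Q\le P$. Thus $Q$ reaches $ch$, and by (4) it stays positive for a further time
$$t_1=(\tfrac12-4\nu)\,\epsilon^{-1}\log(1/\epsilon),$$
because $he^{-\epsilon t_1}\gg X$. Each ask signal thus keeps $a\le k+K$ for a time $t_1$.

Before $a$ first exceeds $k+K$, there must consequently be an interval of length $t_1-2/\epsilon$, starting at a block boundary, with no ask signal. Up to that first passage $f[P]\le0$, so $P\le X$. By (9) and optional stopping, a given such interval has probability at most $C(X/x)e^{-(1-2\nu)\epsilon t_1}$. Summing over $O(L^4)$ blocks gives (I) with $\eta=\epsilon^{1/2-7\nu}$.

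Both (II) and (III) use the following fact.

(∗) *If $P\ge x/3$ and $Q\le2x$, then with probability at least $c$, $Q$ falls to $-x$ within time $x^2$.*

To see this, tilt for a time $t=c_2x^2$ with $\beta t\cos\phi=4x$. For small $c_2$, both noises stay below $x/6$ with tilted probability at least $\frac12$. Since $\epsilon t\to0$, $P$ then stays positive. Hence $a>k+1$ and $f[Q]\le-\beta\cos\phi$, so $Q(t)\le-x$. As $\beta^2t$ is bounded, (6) proves (∗).

For (II), while $P,Q>x$ the process $e^{\epsilon t}P$ is a martingale, so this situation ends by time $L/\epsilon$ with probability $1-o(1)$. While $|P|,|Q|<x$ we have $\mathcal GP^2\ge c-2\epsilon x^2\ge c/2$, so this situation ends in mean time $O(x^2)$. When either ends, or if neither holds initially, there is a signal, or else (∗) or its mirror image applies.

For (III), we start with $P(0)\ge x$. By (∗) we may assume $x<Q(0)\le\Lambda/\epsilon$. Consider
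$$\Phi=(P-x/3)_+^{1+\nu}\,Q^{-1-2\nu}$$
until $P\le x/3$ or $Q\le x$. By convexity, $\mathcal GQ^{-1-2\nu}\ge(1+2\nu)\epsilon Q^{-1-2\nu}$. No event moves $P$ and $Q$ in the same direction, so the two factors of $\Phi$ never jump in opposite directions. With (10), this shows that $\Phi$ is a submartingale.

We also stop at time $H/2$, or if $P$ exceeds $P(0)+X$. Both are negligible, the first because $e^{\epsilon t}P$ is a martingale. Initially $\Phi\ge cP(0)^{1+\nu}\epsilon^{1+2\nu}$. At the end $\Phi\le C(P(0)+X)^{1+\nu}x^{-1-2\nu}$, and $\Phi=0$ if $P\le x/3$. So we reach the hypothesis of (∗) with probability at least $c(x/X)^{1+\nu}(\epsilon x)^{1+2\nu}$.

This gives (III) with $r=\epsilon^{1/2+4\nu}$. Now $\epsilon H$ and $R$ are of the order of powers of $\log(1/\epsilon)$, and $\nu$ is arbitrary. Lemma 4 gives $D/\epsilon=\epsilon^{1/2+o(1)}$, as in the first row of Table I.

The case **$\theta>1$** involves only single queues. Fix $0<y<\theta-1$. The ask signal for $k$ is $A_{k+1}\ge y/\epsilon$, and the bid signal is $B_k\ge y/\epsilon$. Until it empties, any queue dominates the chain with birth rate $\theta$ and death rate $1+\epsilon n$. The stationary law of this chain is $\pi_n\propto\prod_{i\le n}\theta/(1+\epsilon i)$. Put $I(y)=\int_0^y\log\frac{\theta}{1+z}\,dz$.

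In the stationary state, the mean number of visits to zero in time $10H$ is at most $(1+10H\theta)\pi_0$. Dividing by $\pi_{\lceil y/\epsilon\rceil}$ gives (I) with $\eta=e^{-[I(y)+o(1)]/\epsilon}$. Below $y/\epsilon$ the chain has drift at least $\theta-1-y$. Whichever queue occupies site $k+1$, or next does so, thus reaches its signal in time $O(1/\epsilon)$ with probability at least $c$. This is (II).

For (III), while $b\ge k$ the queue $A_{k+1}$ equals such a chain until it empties. This chain is independent of the one below $B_k$, which survives with probability $1-o(1)$. Coupled copies of the chain approach each other at rate $\epsilon$, so it empties by time $H/2$ with probability at least $\pi_0/2$. With probability at least $c$, the next order at $k+1$ is then a bid and its queue grows to a signal. Thus $r=e^{-[I(\theta-1)+o(1)]/\epsilon}$. Since $I(\theta-1)=\theta-1-\log\theta$, letting $y\to\theta-1$ gives the third row.

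It remains to compute **the spread**. Neither (8) nor the first part of Lemma 3 requires $s\le N$. So at any time $t\ge\epsilon^{-6}$ the quotes are those of a stationary walled book, with probability $1-o(1)$. By Lemma 1 the mean spreads differ by $o(1)$. For $\theta>1$ the walled spread is one tick. For $\theta\le1$ take the window to be $[0,K]$.

We first show that the interior holds $o(1/\epsilon)$ orders on average. Let $T_-$ be the negative part of $T^0_{K-1}$, and $U_+$ the positive part of $U^1_{K-1}$. When $T^0_{K-1}<0$, its force is $\cos\phi-v_{K-1}\ge0$. Stationarity of $T_-^2$ then gives $ET_-^2\le C/\epsilon$, and likewise $EU_+^2\le C/\epsilon$. The functional
$$S=\sum_{j=1}^{K-1}\big[B_j\cos(2j+\kappa)\phi+A_j\sin(2j-1+\kappa)\phi\big]$$
has positive weights. If the interior lacks bids or lacks asks, then $S\le C(T_-+U_+)$. If it has both, the force telescopes as in (3) to $-2\sin(1+\kappa)\phi<0$. Stationarity of $S^2$ therefore gives $\epsilon ES^2\le C\epsilon^{-1/2}$, and so $\epsilon ES\to0$.

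Let $F_j=\Pr(a>j)$ and $G_j=\Pr(b<j)$. Balancing arrivals against removals at the interior sites gives a lattice form of Luckock's equations,
$$F_{j-1}-F_j=\theta G_j+o(1),\qquad G_{j+1}-G_j=\theta F_j+o(1).$$
Here $F_0=G_K=1$, and by symmetry $G_1=F_{K-1}=q$, say. By (2), $F_j=(u_j-qv_j)/\cos\phi+o(1)$. Setting $j=K-1$ gives
$$q\to\frac{u_{K-1}}{\cos\phi+v_{K-1}}=\sin\phi+\cos\phi\,\tan\kappa\phi .$$
Summing the balance equations, the mean spread in units of $p_c$ is
$$\theta+\theta\sum_{j=1}^{K-1}(F_j+G_j-1)=2(1-q)-(K-2)\theta+o(1).$$
This is the value in Table I, and the theorem is proved. ∎

The limiting spread is a continuous function of the tick size, and tends to $(2-\pi/2)p_c$ as $\theta\to0$. The diffusion rate behaves very differently. Arbitrarily close to $\theta=0$ there are ticks at which it follows a power law and ticks at which it is exponentially small. The natural test value $dp=p_c$ is itself resonant, so a simulation there would not reveal the pinning.

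For small $\theta$ we have $\gamma\approx\kappa(1-\kappa)\theta^2/2$. When $\kappa$ stays away from 0 and 1, our two bounds therefore agree up to a constant factor in the exponent, which is of order $\theta^4/\epsilon$. This suggests that the tick size can be neglected only when $dp/p_c\ll\epsilon^{1/4}$. We have not proved that crossover, since our limits are taken at fixed $\theta>0$, and we have not found the exact exponent for nonresonant $\theta<1$. What the theorem does show is that, for small orders, the price lattice can control long-term volatility even when the spread is many ticks wide.

---

[1] M. G. Daniels, J. D. Farmer, L. Gillemot, G. Iori and E. Smith, Phys. Rev. Lett. **90**, 108102 (2003).

[2] E. Smith, J. D. Farmer, L. Gillemot and S. Krishnamurthy, Quant. Finance **3**, 481 (2003).

[3] T. Wakatsuki and K. Kanazawa, *Mean-field theory of the Santa Fe model revisited*, arXiv:2510.01814.

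[4] F. Abergel and A. Jedidi, *A mathematical approach to order book modeling*, arXiv:1010.5136.

[5] W. Huang and M. Rosenbaum, *Ergodicity and diffusivity of Markovian order book models: a general framework*, arXiv:1505.04936.

[6] H. Luckock, Quant. Finance **3**, 385 (2003).

[7] F. Kelly and E. Yudovina, *A Markov model of a limit order book: thresholds, recurrence, and trading strategies*, arXiv:1504.00579.

[8] J. M. Swart, *Rigorous results for the Stigler–Luckock model for the evolution of an order book*, arXiv:1605.01551.

[9] J.-P. Bouchaud, J. Bonart, J. Donier and M. Gould, *Trades, Quotes and Prices* (Cambridge University Press, 2018).

[10] D. A. Freedman, Ann. Probab. **3**, 100 (1975).
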